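\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sn}{\mathord{\sim}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Nf}{\mathsf{N4}^{\bot}}
\newcommand{\Nt}{\mathsf{N3}^{\bot}}
\newcommand{\Bsf}{\mathsf{BS4}}
\newcommand{\BGrz}{\mathsf{BGrz}}
\newcommand{\Tb}{\mathrm{T}_{\mathbf B}}
\newcommand{\TGT}{\mathrm{T}}
\newcommand{\taub}{\tau_{\mathbf B}}
\newcommand{\sigb}{\sigma_{\mathbf B}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
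\newcommand{\GB}{\mathcal G(\mathbf B)}
\newcommand{\Lg}{\mathrm L}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Existence and Maximality of Modal Companions]{Existence and Maximality of Modal Companions of Logics with Strong Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modal companions of extensions of Nelson's logic $\Nf$ are sought among the extensions of the Belnapian modal logic $\Bsf$. We prove that an $\Nf$-extension has a modal companion if and only if it can be axiomatized by intuitionistic combinations of variables, $q\vee\sn q$ and $\neg(r\wedge\sn r)$. This property is undecidable, and the logics having it form a complete sublattice. A logic has a greatest modal companion if and only if it contains $(p\leftrightarrow\sn p)\to p$; we axiomatize this companion. These results answer the three questions of Anishchenko. We also show that $\Nf$ has exactly four maximal modal companions, $\Nt$ has exactly three, and some $\Nf$-extension has a continuum of them.
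\end{abstract}

\maketitle

\textbf{Keywords:} strong negation, Nelson's logic, Belnapian modal logic, modal companion, twist-structure, Blok--Esakia theorem.

\section{Introduction}

The G\"odel--Tarski translation embeds every superintuitionistic logic into some normal extension of $\mathsf{S4}$. Among these extensions, the modal companions of the logic, there is a least one \cite{DL} and a greatest one, which is obtained from the least by adding Grzegorczyk's axiom \cite{Blok,Esakia76}.

Nelson's constructive logic $\Nt$ \cite{Nelson} and its paraconsistent version $\Nf$ \cite{Od} add a strong negation $\sn$ to intuitionistic logic. S.~Odintsov and H.~Wansing \cite{OW} added the same connective to $\mathsf{S4}$ and embedded $\Nf$ into the resulting logic $\Bsf$ by a translation $\Tb$. This gives a notion of modal companion for $\Nf$-extensions. A.~Vishneva and S.~Odintsov \cite{VO} found companions for the special extensions of $\Nf$.

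The strongest results known to us are due to D.~Anishchenko \cite{An}. He proved that a logic has a companion if it is the logic of a twist-structure with closed ideal. He deduced that a companion exists if the logic contains $\neg\neg(p\wedge\sn p)\leftrightarrow(p\wedge\sn p)$, or if its axioms are intuitionistic combinations of variables $p_i$ and formulas $q_j\vee\sn q_j$ \cite[Theorems 4.1.3 and 4.1.6]{An}. He also found a continuum of logics without companions, and left three questions open. Is there a criterion for the existence of a companion? Do the logics with companions form a sublattice? Does such a logic have a greatest companion, and how can it be axiomatized?

We answer all three. For an extension $L$ of $\Nf$ we prove the following.
\begin{enumerate}[1.]
\item $L$ has a companion if and only if it can be axiomatized by formulas $\psi(p_1,\dots,p_n,\,q\vee\sn q,\,\neg(r\wedge\sn r))$ with $\psi$ intuitionistic (Theorem~\ref{t:crit}). Such logics form a complete sublattice, and the property is undecidable (Corollary~\ref{c:lattice}, Theorem~\ref{t:undec}).
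\item If $L$ has a companion, then among its companions containing Grzegorczyk's axiom there is a greatest one, which we axiomatize (Theorem~\ref{t:grz}).
\item $L$ has a greatest companion if and only if $(p\leftrightarrow\sn p)\to p\in L$. This property is decidable (Theorem~\ref{t:greatest}).
\end{enumerate}
In particular, neither $\Nf$ nor $\Nt$ has a greatest companion. We determine all their maximal companions: there are four for $\Nf$ and three for $\Nt$ (Theorems~\ref{t:four} and~\ref{t:three}). The reason for this difference from the intuitionistic case is that a truth-value gap can be represented on the modal side in two ways, by a gap or by a proper cluster without gaps.

Closed ideals and the passage from Heyting algebras to topoboolean algebras in twist-structures are taken from \cite{An}. We also use Blok's lemma \cite{Blok} and Jankov's method of diagram formulas \cite{Jankov}.

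Section~2 fixes the notation and lists the known facts that we use. Section~3 contains the algebraic constructions, and in Section~4 we apply them to modal companions.

\section{Preliminaries}

\subsection{Logics and algebraic semantics}

\emph{Intuitionistic} formulas are built with $\wedge,\vee,\to,\bot$, and $\neg\varphi$ means $\varphi\to\bot$. The language of $\Nf$ has $\sn$ in addition, and that of $\Bsf$ has $\sn,\Box,\Diamond$. Axioms and rules of both logics can be found in \cite[Section~2.1]{An}; we need only their semantics. The least logic containing a logic $L$ and a set $X$ is $L+X$. Put
\begin{gather*}
\Nt=\Nf+\neg(p\wedge\sn p),\qquad \BGrz=\Bsf+grz(p),\\
\text{where}\quad grz(p)=\Box(\Box(p\to\Box p)\to p)\to p.
\end{gather*}

Let $\bB$ be a topoboolean algebra (a TBA). We write $-$ for its complement and $\GB$ for the Heyting algebra of its open elements. \emph{When applied to elements of a TBA, the symbols $\to,\neg,\leftrightarrow$ denote the operations of $\GB$.} The open elements generate a Boolean subalgebra $\bB^s$, which is closed under $\Box$. A TBA validating $grz$ is a \emph{$\Grz$-algebra}. For every Heyting algebra $\bA$ there is a TBA $s(\bA)$ which is generated by its open elements and has $\mathcal G(s(\bA))=\bA$. It is a $\Grz$-algebra \cite[Corollary~3.5.14]{Esakia19}. The logics $\Int$ and $\Grz$ are complete with respect to finite rooted posets \cite{CZ}. The Heyting algebra of upsets of a poset $P$ is denoted by $\Up(P)$.

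Let $\bC$ be a Heyting algebra or a TBA. The algebra $\bC^{\bowtie}$ has the domain $C\times C$. Its operations $\wedge,\vee,\to,\bot$ (and $\Box,\Diamond$) act on first coordinates as in $\bC$, with the Boolean implication if $\bC$ is a TBA. The second coordinates of
\[
(a,b)\wedge(c,d),\quad (a,b)\vee(c,d),\quad (a,b)\to(c,d),\quad \bot,\quad \Box(a,b),\quad \Diamond(a,b)
\]
are $b\vee d$, $b\wedge d$, $a\wedge d$, $1$, $\Diamond b$, $\Box b$ respectively, and $\sn(a,b)=(b,a)$. A \emph{twist-structure over} $\bC$ is a subalgebra of $\bC^{\bowtie}$ whose first projection is $C$. For a valuation $v$ let $|\varphi|_v$ be the first coordinate of $v(\varphi)$. A formula is valid in $\cA$ if $|\varphi|_v=1$ for all $v$, and $\Lg\cA$ is the set of such formulas.

We use the following facts freely. For the first two see \cite{Od,OL,OW} and \cite[Section~2.2]{An}; the other two are immediate from the definitions.
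\begin{enumerate}[(F1)]
\item The twist-structures over $\bC$ are exactly the algebras
\[
Tw(\bC,\nabla,\Delta)=\{(a,b)\mid a\vee b\in\nabla,\ a\wedge b\in\Delta\},
\]
where $\nabla$ is a filter and $\Delta$ is an ideal subject to the following conditions. In the Heyting case $\nabla$ contains all elements $a\vee\neg a$. In the TBA case $\nabla$ is closed under $\Box$ and $\Delta$ under $\Diamond$. The joins $a\vee b$ of the pairs in this algebra range over $\nabla$, and the meets range over $\Delta$.
\item The extensions of $\Nf$ (of $\Bsf$) are exactly the sets $\Lg\cA$, where $\cA$ is a twist-structure over a Heyting algebra (a TBA). We call $\cA$ a \emph{proper model} of $\Lg\cA$.
\item For every $\varphi(p_1,\dots,p_n)$ one can compute a formula $\widehat\varphi(\vec x,\vec y)$ without $\sn$ such that $|\varphi|_v$ is the value of $\widehat\varphi$ in $\bC$ at $(\vec a,\vec b)$ whenever $v(p_i)=(a_i,b_i)$.
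\item Let $e\in C$, and let $e$ be open in the TBA case. The map $x\mapsto x\wedge e$ is a homomorphism of $\bC$ onto an algebra $\bC_e$ with domain $[0,e]$. It maps a twist-structure $\cA$ over $\bC$ onto a twist-structure $\cA_e$ over $\bC_e$, the \emph{restriction} of $\cA$. Restrictions and subalgebras inherit validity.
\end{enumerate}

An ideal $\Delta$ of a Heyting algebra $\bA$ is \emph{closed} if $d\in\Delta$ implies $\neg\neg d\in\Delta$. The least closed ideal containing $\Delta$ is
\[
N(\Delta)=\{a\mid a\le\neg\neg d\text{ for some }d\in\Delta\}.
\]
For $\cA=Tw(\bA,\nabla,\Delta)$ put $N\cA=Tw(\bA,\nabla,N(\Delta))\supseteq\cA$, and call $\cA$ \emph{closed} if $N\cA=\cA$. For a filter $F$ and an ideal $\Delta$ of $\bA$ define subsets of $s(\bA)$ by
\[
\rho(F)=\{x\mid\Box x\in F\},\qquad \sigma(\Delta)=\{x\mid x\le\Diamond d\text{ for some }d\in\Delta\}.
\]
Then $\rho(F)$ is a filter closed under $\Box$, $\sigma(\Delta)$ is an ideal closed under $\Diamond$, $\rho(F)\cap A=F$ and $\sigma(\Delta)\cap A=N(\Delta)$ \cite[Section~3.3]{An}.

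\subsection{The translations}

The G\"odel--Tarski translation $\TGT$ prefixes $\Box$ to variables and implications. The translation $\Tb$ treats $\wedge,\vee,\to,\bot$ and variables in the same way, and satisfies
\begin{align*}
\Tb\sn p&=\Box\sn p, & \Tb\sn(\varphi\wedge\psi)&=\Tb\sn\varphi\vee\Tb\sn\psi,\\
\Tb\sn\bot&=\sn\bot, & \Tb\sn(\varphi\vee\psi)&=\Tb\sn\varphi\wedge\Tb\sn\psi,\\
\Tb\sn\sn\varphi&=\Tb\varphi, & \Tb\sn(\varphi\to\psi)&=\Tb\varphi\wedge\Tb\sn\psi.
\end{align*}
Throughout, $L$ is an extension of $\Nf$. An extension $M$ of $\Bsf$ is a \emph{(modal) companion} of $L$ if $L=\{\varphi\mid\Tb\varphi\in M\}$. Put $\taub L=\Bsf+\{\Tb\varphi\mid\varphi\in L\}$. If $L$ has a companion, then $\taub L$ is the least one. By Zorn's lemma every companion of $L$ is contained in a maximal one.

\section{Algebraic constructions}

\subsection{The twist-structure generated by interiors}

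Let $\bT=Tw(\bB,\nabla,\Delta)$, where $\bB$ is a TBA. Put
\[
(x,y)^\circ=(\Box x,\Box y),\qquad \bT^\circ=\{t^\circ\mid t\in\bT\}.
\]
In general $\bT^\circ$ is neither a subset of $\bT$ nor a subalgebra of $\GB^{\bowtie}$. Let $\cO(\bT)$ be the subalgebra of $\GB^{\bowtie}$ generated by $\bT^\circ$. For a $\bT$-valuation $v$ let $v^\circ$ be the $\cO(\bT)$-valuation with $v^\circ(p)=v(p)^\circ$. An induction on $\varphi$, following the clauses for $\Tb$, gives
\begin{equation}\label{e:tr}
v^\circ(\varphi)=\big(|\Tb\varphi|_v,\ |\Tb\sn\varphi|_v\big).
\end{equation}
This is a version of \cite[Lemma~3.2.1]{An} with no hypothesis on $\bT$.

\begin{proposition}\label{p:O}\hfill
\begin{enumerate}[1.]
\item $\cO(\bT)$ is a closed twist-structure over $\GB$, and its ideal consists of the open elements of $\Delta$.
\item If $\cO(\bT)\models\varphi$, then $\bT\models\Tb\varphi$. The converse holds if $\cO(\bT)=\bT^\circ$.
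\item $\bT\models\taub L$ if and only if $\cO(\bT)\models L$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. If $a$ is open, then $(a,\neg a)=(a,-a)^\circ\in\bT^\circ$. So $\cO(\bT)$ is a twist-structure over $\GB$. Let $I$ be the set of open elements of $\Delta$. The pairs of open elements with meet in $I$ form a subalgebra containing $\bT^\circ$, and $(d,1)\in\bT^\circ$ for $d\in I$. Hence the ideal of $\cO(\bT)$ is $I$. It is closed because $\neg\neg d=\Box\Diamond d\le\Diamond d$.

2. This follows from \eqref{e:tr}.

3. One direction is given by item 2. Let $\bT\models\taub L$ and $\varphi(p_1,\dots,p_n)\in L$. Any $n$ elements of $\cO(\bT)$ can be written as $v^\circ(\chi_1),\dots,v^\circ(\chi_n)$ for some formulas $\chi_i$ and one $\bT$-valuation $v$. Since $\varphi(\chi_1,\dots,\chi_n)\in L$, the value of $\varphi$ at these elements has first coordinate $1$ by \eqref{e:tr}.
\end{proof}

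\subsection{Two representations of a closed twist-structure}

We will constantly use the formulas
\[
\gamma(p)=(p\leftrightarrow\sn p)\to p,\qquad \kappa=\Box(p\vee\sn p)\to\Tb\gamma(p),
\]
and the Heyting term $g(a,b)=(a\leftrightarrow b)\to a$, which is $\widehat\gamma$.

\begin{lemma}\label{l:Pi}
Let $\cA=Tw(\bA,\nabla,\Delta)$, where $\bA$ is a Heyting algebra. Then
\[
\Pi(\cA)=\{e\in A\mid e\ge g(a,b)\text{ for some }(a,b)\in\cA\}
\]
is a filter contained in $\nabla$. If $\cA\models\gamma$, then $\cA$ is closed.
\end{lemma}

\begin{proof}
For $n=a\vee b$ and $d=a\wedge b$ we have $a\leftrightarrow b=n\to d$ and $(n\to d)\wedge a=(n\to d)\wedge n$. Hence $g(a,b)=(n\to d)\to n\ge n$. Conversely, for any $n\in\nabla$ and $d\in\Delta$ the pair $(n,n\wedge d)$ is in $\cA$, and $g(n,n\wedge d)=(n\to d)\to n$. This expression is increasing in $n$ and decreasing in $d$. So its values are directed downwards, and $\Pi(\cA)$ is a filter.

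Let $\cA\models\gamma$ and $d\in\Delta$. For $n=d\vee\neg d$ we have $n\to d=\neg\neg d$. Thus $\neg\neg d\le d\vee\neg d$, whence $\neg\neg d=d$.
\end{proof}

\begin{lemma}\label{l:kappa}
In every $\Grz$-algebra $\Box(x\vee y)\le g(\Box x,\Box y)$. Consequently, $\kappa\in\BGrz$.
\end{lemma}

\begin{proof}
It suffices to verify $\Box(p\vee q)\wedge\Box(\Box p\leftrightarrow\Box q)\to\Box p$ in finite posets. Suppose that it fails at $w$. Take a maximal $z\ge w$ at which $\Box p$ fails. Then $\Box q$ fails at $z$ too, while $\Box p$ and $\Box q$ hold at all points strictly above $z$. So both $p$ and $q$ fail at $z$, a contradiction.
\end{proof}

Fix a closed $\cA=Tw(\bA,\nabla,\Delta)$ and put $\bB=s(\bA)$. Our first representation is
\[
\Sigma(\cA)=Tw\big(\bB,\ \rho(\Pi(\cA)),\ \sigma(\Delta)\big).
\]
It is a subalgebra of the structure $\bT_0=Tw(\bB,\rho(\nabla),\sigma(\Delta))$ of \cite[Theorem~3.3.2]{An}.

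The second representation replaces points by two-element clusters. Make the Boolean algebra $B\times B$ a TBA by setting
\[
\Box\langle x,x'\rangle=\langle\Box(x\wedge x'),\Box(x\wedge x')\rangle.
\]
Its open elements are the pairs $\langle a,a\rangle$ with $a\in A$, and we identify them with the elements of $\bA$. Let $\bC$ consist of those $\langle x,x'\rangle$ for which $x$ and $x'$ are congruent modulo the filter $\rho(\nabla)$. It is a Boolean subalgebra containing all open elements, hence a TBA with $\mathcal G(\bC)=\bA$. Put
\[
D(\cA)=Tw\big(\bC,\ \{1\},\ \{\langle x,x'\rangle\in C\mid x\vee x'\in\sigma(\Delta)\}\big).
\]

\begin{proposition}\label{p:rep}
$\Sigma(\cA)^\circ=D(\cA)^\circ=\cA$. Hence $\Lg\Sigma(\cA)$ and $\Lg D(\cA)$ are companions of $\Lg\cA$. The first contains $\BGrz$, and the second contains $p\vee\sn p$.
\end{proposition}

\begin{proof}
We first check that $\bT_0^\circ\subseteq\cA$ (cf.\ \cite[Lemma~3.2.4]{An}). Let $(x,y)\in\bT_0$ and $n=\Box x\vee\Box y$. Then $\Box x\wedge\Box y\in\sigma(\Delta)\cap A=\Delta$. Since $\neg n\le\Box x\leftrightarrow\Box y$, Lemma~\ref{l:kappa} gives $\Box(x\vee y)\wedge\neg n\le n$. So $n\ge\Box(x\vee y)\wedge(n\vee\neg n)\in\nabla$.

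In particular, $\Sigma(\cA)^\circ\subseteq\cA$. For the converse let $(a,b)\in\cA$, and put
\begin{gather*}
c=-a\wedge-b,\qquad k=\Diamond(a\wedge-b),\qquad l=\Diamond(b\wedge-a),\\
x=a\vee(c\wedge l\wedge-k),\qquad y=b\vee(c\wedge k).
\end{gather*}
Then $x\wedge y=a\wedge b$. Since $k\vee l=-(a\leftrightarrow b)$, we also have $x\vee y=a\vee b\vee k\vee l\ge g(a,b)$. Thus $(x,y)\in\Sigma(\cA)$. The open element $\Box x$ is disjoint from $b\wedge-a$, hence from $l$. Therefore $a\le\Box x\le x\wedge-l\le a$. In the same way $\Box y$ is disjoint from $k$, and $\Box y=b$.

Now let $(\langle x,x'\rangle,\langle y,y'\rangle)\in D(\cA)$. Modulo $\rho(\nabla)$ the element $(x\wedge x')\vee(y\wedge y')$ is congruent to $x\vee y=1$. So $(x\wedge x',y\wedge y')\in\bT_0$, which shows that $D(\cA)^\circ\subseteq\bT_0^\circ\subseteq\cA$. Conversely, for $(a,b)\in\cA$ consider $\langle a,a\vee-b\rangle$ and $\langle b\vee-a,b\rangle$. They lie in $\bC$ because $a\vee b\in\nabla$. Their join is $1$, their meet is $a\wedge b$, and their interiors are $a$ and $b$.

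The remaining claims follow from Proposition~\ref{p:O}(2) and the definitions.
\end{proof}

\subsection{Normal forms of axioms}

Call a formula \emph{regular} if it has the form
\[
\psi(p_1,\dots,p_n,\ q\vee\sn q,\ \neg(r\wedge\sn r)),
\]
where $\psi$ is intuitionistic and the variables $p_1,\dots,p_n,q,r$ are distinct. To a formula $\varphi(p_1,\dots,p_n)$ in the language of $\Nf$ we assign the regular formula
\[
\varphi^N=\bigwedge_{i=1}^n\Big[\big((q\vee\sn q)\to(x_i\vee y_i)\big)\wedge\neg\big(x_i\wedge y_i\wedge\neg(r\wedge\sn r)\big)\Big]\to\widehat\varphi(\vec x,\vec y).
\]

\begin{lemma}\label{l:N}
Let $\cA=Tw(\bA,\nabla,\Delta)$, where $\bA$ is a Heyting algebra.
\begin{enumerate}[1.]
\item $\cA$ and $N\cA$ validate the same regular formulas.
\item $\cA\models\varphi^N$ if and only if $N\cA\models\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A regular formula is valid in $\cA$ exactly when $\psi(\vec a,n,\neg d)=1$ for all $\vec a$ in $A$, $n\in\nabla$ and $d\in\Delta$. If $c\le\neg\neg d$, then $\neg c=\neg(c\wedge d)$. So $\Delta$ and $N(\Delta)$ give the same set of negations.

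2. Let $\cA\models\varphi^N$ and $(a_i,b_i)\in N\cA$. Choose $n\in\nabla$ and $d\in\Delta$ with $n\le a_i\vee b_i$ and $a_i\wedge b_i\le\neg\neg d$ for all $i$. At $\vec a,\vec b,n,d$ the premise of $\varphi^N$ equals $1$, so $\widehat\varphi(\vec a,\vec b)=1$.

Conversely, let $N\cA\models\varphi$. Take any $\vec a,\vec b$ in $A$, $n\in\nabla$ and $d\in\Delta$, and let $e$ be the value of the premise. Put $a_i'=e\wedge a_i$ and $b_i'=e\to b_i$. Then
\[
a_i'\wedge b_i'=e\wedge a_i\wedge b_i\le\neg\neg d,\qquad a_i'\vee b_i'\ge(e\wedge n)\vee\neg e\ge n\wedge(e\vee\neg e).
\]
So $(a_i',b_i')\in N\cA$ and $\widehat\varphi(\vec a',\vec b')=1$. The pairs $(a_i,b_i)$ and $(a'_i,b'_i)$ have the same restriction to $e$. Hence $e\le\widehat\varphi(\vec a,\vec b)$.
\end{proof}

We turn to modal axioms. For an intuitionistic formula $\psi(\vec p,s_1,s_2)$ and new variables $q,r$ put
\begin{align*}
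\psi^\flat&=(\TGT\psi)\big(\vec p,\ q\vee\sn q,\ \neg(r\wedge\sn r)\big),\\
\psi^\sharp&=\psi\big(\vec p,\ s_1\vee\gamma(q),\ s_2\vee\neg(r\wedge\sn r)\big).
\end{align*}
The first formula is in the language of $\Bsf$, and the second is in that of $\Nf$. For a twist-structure $\bT=Tw(\bB,\nabla,\Delta)$ over a TBA define
\[
F_1(\bT)=\{e\in\GB\mid e\in\nabla\},\qquad F_2(\bT)=\{e\in\GB\mid -e\in\Delta\}.
\]
These are filters of $\GB$. As $(x,y)$ ranges over $\bT$, the element $\Box(x\vee y)$ ranges over $F_1(\bT)$ and $\Box{-(x\wedge y)}$ ranges over $F_2(\bT)$. Therefore
\begin{equation}\label{e:flat}
\begin{gathered}
\bT\models\psi^\flat\quad\text{if and only if}\quad\psi(\vec a,e_1,e_2)=1\text{ in }\GB\\
\text{for all open }\vec a\text{ and all }e_1\in F_1(\bT),\ e_2\in F_2(\bT).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:sharp}\hfill
\begin{enumerate}[1.]
\item For closed $\cA$, we have $\Sigma(\cA)\models\psi^\flat$ if and only if $\cA\models\psi^\sharp$.
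\item $\Tb\psi^\sharp\in\Bsf+\{\kappa,\psi^\flat\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $F_1(\Sigma(\cA))=\Pi(\cA)$, and $F_2(\Sigma(\cA))$ consists of the elements lying above some $\neg d$ with $d$ in the ideal of $\cA$. These two sets are the ranges of the last two arguments of $\psi$ in $\psi^\sharp$. Apply \eqref{e:flat}.

2. Let $\bT\models\kappa,\psi^\flat$. By \eqref{e:tr}, every value of $\Tb\psi^\sharp$ has first coordinate $\psi(\vec a,e_1,e_2)$, where for some $(x,y),(x',y')\in\bT$
\[
e_1\ge g(\Box x,\Box y)\ge\Box(x\vee y),\qquad e_2\ge\neg(\Box x'\wedge\Box y')\ge\Box{-(x'\wedge y')}.
\]
So $e_j\in F_j(\bT)$, and \eqref{e:flat} applies.
\end{proof}

The next statement is a form of Blok's lemma \cite[Lemma~III.7.6]{Blok}; see also \cite{St}, and \cite{BC} for an approach through dual spaces. We include a proof because we need the map $h$ to fix the open elements.

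\begin{lemma}\label{l:blok}
Let $C$ be a finite Boolean subalgebra of a $\Grz$-algebra $\bB$. There is a Boolean homomorphism $h\colon C\to\bB^s$ such that $\Box h(c)=\Box c$ for all $c\in C$, and $h(c)=c$ for all $c\in C\cap\bB^s$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_k$ be the atoms of $C$, and let $t_i$ be the least element of $C\cap\bB^s$ above $c_i$. The elements
\[
m_i=\Diamond c_i\wedge\Box(c_i\vee-\Diamond c_i),\qquad u_i=\Diamond c_i\wedge t_i
\]
lie in $\bB^s$, and $m_i\le c_i\le u_i$. Grzegorczyk's axiom for $-c_i$ says that $c_i\le\Diamond m_i$. The $m_i$ are pairwise disjoint and the $u_i$ have join $1$. So $\bB^s$ contains pairwise disjoint elements $f_i$ with join $1$ such that $m_i\le f_i\le u_i$. Define $h$ by $h(c_i)=f_i$.

We have $\Diamond f_i=\Diamond c_i$. Hence $\Diamond h(c)=\Diamond c$, and dually $\Box h(c)=\Box c$, for all $c\in C$. If $c\in C\cap\bB^s$, then the inequalities $f_i\le t_i$ give $h(c)\le c$ and $h(-c)\le-c$. So $h(c)=c$.
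\end{proof}

\begin{proposition}\label{p:flat}
Let $\bT$ be a twist-structure over a $\Grz$-algebra $\bB$, and let $\bT\not\models\theta$. Then there is $\psi$ such that $\bT\not\models\psi^\flat$ and $\psi^\flat\in\Bsf+\theta$.
\end{proposition}

\begin{proof}
Choose $(x_i,y_i)\in\bT$ with $\widehat\theta(\vec x,\vec y)\ne1$. Choose $e_j\in F_j(\bT)$ such that
\begin{equation}\label{e:side}
e_1\le x_i\vee y_i,\qquad e_2\wedge x_i\wedge y_i=0\qquad\text{for all }i.
\end{equation}
Apply Lemma~\ref{l:blok} to the Boolean algebra generated by $e_1,e_2,\vec x,\vec y$ and the values of all subformulas of $\widehat\theta$. The map $h$ fixes $e_1$ and $e_2$, and $h(\Box c)=\Box h(c)$ whenever $c,\Box c\in C$; likewise for $\Diamond$. Also $h(c)=1$ only for $c=1$. So we may replace $x_i,y_i$ by their images and assume that they belong to $\bB^s$.

Write $x_i=\xi_i(\vec a)$ and $y_i=\eta_i(\vec a)$, where $\xi_i(\vec p),\eta_i(\vec p)$ are Boolean terms and $\vec a$ are open. Put
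\[
\xi_i'=\xi_i\wedge-(\eta_i\wedge s_2),\qquad \eta_i'=\eta_i\vee(s_1\wedge-\xi_i).
\]
The conditions $s_1\le\xi'_i\vee\eta'_i$ and $s_2\wedge\xi'_i\wedge\eta_i'=0$ hold identically. By \eqref{e:side}, the values of $\xi_i'$ and $\eta_i'$ at $(\vec a,e_1,e_2)$ are $x_i$ and $y_i$.

On open arguments, the interior of any modal term is given by a Heyting term, uniformly in all TBAs. This follows by induction from conjunctive normal forms and the equality $\Box\bigwedge_j(-u_j\vee w_j)=\bigwedge_j(u_j\to w_j)$ for open $u_j,w_j$. Let $\psi(\vec p,s_1,s_2)$ be such a term for $\Box\widehat\theta(\vec\xi',\vec\eta')$. Then $\psi(\vec a,e_1,e_2)\ne1$, so $\bT\not\models\psi^\flat$ by \eqref{e:flat}.

Finally, let $\bT'$ be any model of $\Bsf+\theta$. If $s_j$ takes its value in $F_j(\bT')$, then the values of $(\xi_i',\eta_i')$ belong to $\bT'$, so $\psi$ takes the value $1$. Thus $\bT'\models\psi^\flat$.
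\end{proof}

\section{Modal companions}

\subsection{A criterion of existence}

\begin{theorem}\label{t:crit}
For $L=\Nf+X$ the following are equivalent:
\begin{enumerate}[(1)]
\item $L$ has a modal companion;
\item $L$ has a closed proper model;
\item $\varphi^N\in L$ for every $\varphi\in X$;
\item $L$ can be axiomatized over $\Nf$ by regular formulas;
\item $\cA\models L$ implies $N\cA\models L$ for every twist-structure $\cA$ over a Heyting algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\bT$ be a proper model of a companion of $L$. By Proposition~\ref{p:O}, $\cO(\bT)$ is a closed model of $L$. If $\cO(\bT)\models\varphi$, then $\bT\models\Tb\varphi$, so $\varphi\in L$.

$(2)\Rightarrow(1)$. This is \cite[Proposition~4.1.1]{An}; it also follows from Proposition~\ref{p:rep}.

$(2)\Rightarrow(3)$. Apply Lemma~\ref{l:N}(2) to a closed proper model.

$(3)\Rightarrow(4)$. Since $\cA\subseteq N\cA$, the same lemma gives $\varphi\in\Nf+\varphi^N$. Hence $L=\Nf+\{\varphi^N\mid\varphi\in X\}$.

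$(4)\Rightarrow(5)$. This is Lemma~\ref{l:N}(1).

$(5)\Rightarrow(2)$. If $\cA$ is a proper model of $L$, then $L\subseteq\Lg N\cA\subseteq\Lg\cA=L$.
\end{proof}

\begin{corollary}\label{c:lattice}
The logics with modal companions form a complete sublattice of the lattice of $\Nf$-extensions. The least of them containing $L=\Nf+X$ is
\[
L^N:=\Nf+\{\varphi^N\mid\varphi\in X\}=\{\varphi\mid\Tb\varphi\in\taub L\}.
\]
\end{corollary}

\begin{proof}
Condition (4) is preserved by arbitrary joins. If $M_i$ is a companion of $L_i$ for each $i$, then $\bigcap M_i$ is a companion of $\bigcap L_i$.

The logic $L^N$ contains $L$ and has a companion by (4). By (3) it is contained in every extension of $L$ that has a companion. By Lemma~\ref{l:N}(2), $L$ and $L^N$ have the same closed models. Proposition~\ref{p:O} now gives $\taub L=\taub L^N$, and this is a companion of $L^N$.
\end{proof}

No criterion can be effective.

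\begin{theorem}\label{t:undec}
There is no algorithm that decides, given $\varphi$, whether $\Nf+\varphi$ has a modal companion.
\end{theorem}

\begin{proof}
V.~Shehtman \cite{Sh} constructed an undecidable finitely axiomatizable superintuitionistic logic $L_0$. Since $L_0$ is consistent, it consists of classical tautologies. For an intuitionistic formula $\alpha$ that is a classical tautology, and a new variable $r$, put
\[
L_\alpha=\Nf+L_0+\{(r\wedge\sn r)\to\alpha\}.
\]
It suffices to show that $L_\alpha$ has a companion if and only if $\alpha\in L_0$. If $\alpha\in L_0$, then $L_\alpha=\Nf+L_0$ has regular axioms.

Otherwise $\alpha$ is refuted in a Heyting algebra $\bA\models L_0$ with finitely many generators $a_i$. Put $m=\bigwedge_i(a_i\vee\neg a_i)$. The algebra $\bA_m$ is generated by complemented elements, so it is Boolean. Hence all values of $\alpha$ in $\bA$ lie above $m$, and $\cA=Tw(\bA,A,[0,m])$ is a model of $L_\alpha$. But $\neg\neg m=1$, so $N\cA=\bA^{\bowtie}$. This algebra refutes $(r\wedge\sn r)\to\alpha$ with $r\mapsto(1,1)$. So condition (5) of Theorem~\ref{t:crit} fails.
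\end{proof}

\subsection{Greatest modal companions}

Define
\[
\sigb L=\BGrz+\{\psi^\flat\mid\psi\text{ is intuitionistic and }\psi^\sharp\in L\}.
\]
The following theorem is the part of the Blok--Esakia description of greatest companions that holds whenever a companion exists.

\begin{theorem}\label{t:grz}
Suppose that $L$ has a modal companion. Then $\sigb L$ is a companion of $L$, and it contains every companion $M$ with $\kappa\in M$. In particular, $\sigb L$ is a maximal companion of $L$, and it is the greatest companion extending $\BGrz$. Moreover, $\sigb L=\Lg\Sigma(\cA)$ for every closed proper model $\cA$ of $L$.
\end{theorem}

\begin{proof}
Let $M$ be a companion with $\kappa\in M$, and let $\bT$ be a proper model of $\sigb L$. Suppose that some $\theta\in M$ fails in $\bT$. Proposition~\ref{p:flat} gives a formula $\psi^\flat\in M$ that fails in $\bT$. By Lemma~\ref{l:sharp}(2), $\Tb\psi^\sharp\in M$. So $\psi^\sharp\in L$ and $\psi^\flat\in\sigb L$, a contradiction. Thus $M\subseteq\sigb L$.

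Let $\cA$ be a closed proper model of $L$; one exists by Theorem~\ref{t:crit}. By Proposition~\ref{p:rep} and Lemma~\ref{l:kappa}, $\Lg\Sigma(\cA)$ is a companion containing $\kappa$, so $\Lg\Sigma(\cA)\subseteq\sigb L$. The reverse inclusion follows from Lemma~\ref{l:sharp}(1). Finally, every companion extending $\BGrz$, and in particular every companion extending $\sigb L$, contains $\kappa$.
\end{proof}

Let $\mathbf 2$ and $\mathbf 3$ be the Heyting chains $0<1$ and $0<c<1$. Consider the twist-structures with three and seven elements
\[
\mathcal K_3=Tw(\mathbf 2,\{0,1\},\{0\}),\qquad \mathcal K_7=Tw(\mathbf 3,\{c,1\},\{0,c\}).
\]
The second is used in \cite[Section~4.2]{An} to find logics without companions.

\begin{theorem}\label{t:greatest}
For every extension $L$ of $\Nf$ the following are equivalent:
\begin{enumerate}[(1)]
\item $L$ has a greatest modal companion;
\item $(p\leftrightarrow\sn p)\to p\in L$;
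\item neither $\mathcal K_3$ nor $\mathcal K_7$ is a model of $L$.
\end{enumerate}
In this case the greatest companion is $\sigb L$. In particular, it is decidable, given $\varphi$, whether $\Nf+\varphi$ has a greatest modal companion.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $M$ be the greatest companion, and let $\cA$ be a closed proper model of $L$. By Proposition~\ref{p:rep}, $M$ contains $\Lg\Sigma(\cA)$ and $\Lg D(\cA)$. So it contains $\kappa$ and $\Box(p\vee\sn p)$. Hence $\Tb\gamma\in M$ and $\gamma\in L$.

$(2)\Rightarrow(1)$. By Lemma~\ref{l:Pi} every model of $L$ is closed, so $L$ has a companion. Every companion contains $\Tb\gamma$, hence $\kappa$. Apply Theorem~\ref{t:grz}.

$(2)\Rightarrow(3)$. The pairs $(0,0)\in\mathcal K_3$ and $(c,c)\in\mathcal K_7$ refute $\gamma$.

$(3)\Rightarrow(2)$. Suppose that a model of $L$ contains a pair $(a,b)$ with $a\leftrightarrow b\not\le a$. Restricting to $a\leftrightarrow b$, we get a model $\cA$ containing a pair $(c,c)$ with $c\ne1$. Thus $c$ belongs to both the filter and the ideal of $\cA$. If $\neg c=0$, then $\{0,c,1\}$ is a Heyting subalgebra, and $\mathcal K_7$ embeds into $\cA$. If $\neg c\ne0$, then $\cA_{\neg c}$ is nontrivial and contains $(0,0)$, so $\mathcal K_3$ embeds into it.
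\end{proof}

\begin{remark}
The axioms of the greatest companion over $\taub L$ have to depend on $L$: there is no set $Z$ such that $\sigb L=\taub L+Z$ for all $L\ni\gamma$. Indeed, put $L_1=\Nf+\gamma$ and $L_2=\Nt+\gamma$. Let $P$ be the poset with a root $w$ and two further, incomparable points $y,z$. Then
\[
\cA=Tw\big(\Up(P),\{\{y,z\},P\},\{\varnothing,\{y\}\}\big)
\]
validates $\gamma$, so $\Sigma(\cA)\models\sigb L_1$ by Lemma~\ref{l:sharp}(1). The algebra $\bT=Tw(2^P,\{P\},\{\varnothing,\{w\}\})$ is a subalgebra of $\Sigma(\cA)$. By Proposition~\ref{p:O} it also validates $\taub L_2$. So it would validate $\taub L_2+Z$. But it refutes the formula $\Box\neg(r\wedge\sn r)$, which is $\psi^\flat$ for $\psi=s_2$ and so belongs to $\sigb L_2$.
\end{remark}

\subsection{Maximal modal companions}

\begin{proposition}
Some extension of $\Nf$ has a continuum of maximal modal companions.
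\end{proposition}

\begin{proof}
By \cite{Jankov} there are finite Heyting algebras $\bA_n$ and intuitionistic formulas $j_n$, $n\in\omega$, such that $\bA_m\models j_n$ if and only if $m\ne n$. We may assume that $p$ occurs in no $j_n$. Put $L=\bigcap_n\Lg\bA_n^{\bowtie}$. By Proposition~\ref{p:rep}, for each $S\subseteq\omega$ the logic
\[
M_S=\bigcap_{n\in S}\Lg\Sigma(\bA_n^{\bowtie})\ \cap\ \bigcap_{n\notin S}\Lg D(\bA_n^{\bowtie})
\]
is a companion of $L$. If $n\in S\setminus S'$, then $\TGT j_n\vee\kappa\in M_S$ and $\TGT j_n\vee\Box(p\vee\sn p)\in M_{S'}$. So $M_S+M_{S'}$ contains $\Tb(j_n\vee\gamma)$. However, $\bA_n^{\bowtie}$ refutes $j_n\vee\gamma$ with $p\mapsto(0,0)$. Thus no companion contains two of the logics $M_S$.
\end{proof}

For $\Nf$ itself the number of maximal companions is finite. Given a finite quasi-ordered set $X$ and an upset $U$ of $X$, put
\[
\bT(X,U)=Tw\big(2^X,\{Z\mid U\subseteq Z\},2^X\big).
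\]
So gaps are forbidden exactly at the points of $U$. With a finite rooted poset $P$ we associate four quasi-ordered sets:
\begin{enumerate}[1.]
\item $P^{(1)}$ is $P$;
\item in $P^{(2)}$ each point of $P$ is replaced by a two-element cluster;
\item in $P^{(3)}$ each maximal point of $P$ is replaced by a two-element cluster;
\item in $P^{(4)}$ a new point $m'$ and a new two-element cluster, incomparable with each other, are placed above each maximal point $m$ of $P$.
\end{enumerate}
In each case let $U$ be the union of the two-element clusters, and put $\bT_k(P)=\bT(P^{(k)},U)$. Let $M_k$ be the intersection of the logics $\Lg\bT_k(P)$ over all $P$. By (F3) and the completeness of $\Grz$ for finite rooted posets, $M_1=\BGrz$.

\begin{lemma}\label{l:four}
$M_1,\dots,M_4$ are pairwise incomparable companions of $\Nf$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:O} each $M_k$ contains $\taub\Nf$. If $\varphi\notin\Nf$, then $\widehat\varphi\notin\Int$, so $\varphi$ is refuted in some $\Up(P)^{\bowtie}$. The natural map $f\colon P^{(k)}\to P$ is a p-morphism, so $f^{-1}$ is an embedding of Heyting algebras. Take $a,b\in\Up(P)$. From each two-element cluster outside $f^{-1}(a\cup b)$, add one point to $f^{-1}(a)$ and the other to $f^{-1}(b)$. We obtain a pair $t\in\bT_k(P)$ with $t^\circ=(f^{-1}(a),f^{-1}(b))$. So $\Tb\varphi\notin M_k$ by \eqref{e:tr}.

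To separate the logics, consider the formulas
\begin{align*}
\alpha_1&=grz(q),\qquad\qquad \alpha_2=p\vee\sn p,\\
\alpha_3&=\Diamond\Box(p\vee\sn p)\wedge(\Box\Diamond\Box q\to grz(q)),\\
\alpha_4&=(\Diamond s\to\Box\Diamond s)\vee\big(\Diamond\Box(p\vee\sn p)\wedge\Diamond(\Box q\vee\Box\neg q)\big).
\end{align*}
Clearly $\alpha_1\in M_1$ and $\alpha_2\in M_2$. In $P^{(3)}$ every point sees $U$. If $\Box\Diamond\Box q$ holds at $w$ and $q$ fails there, then a maximal point refuting $q$ above $w$ is not in a final cluster. So it forms a one-element cluster, and it refutes $\Box(q\to\Box q)\to q$. Hence $\alpha_3\in M_3$. In $P^{(4)}$ the points of final clusters satisfy the first disjunct of $\alpha_4$, and all other points satisfy the second. Hence $\alpha_4\in M_4$.

Now let $P$ be the two-element chain. Then $\alpha_k$ fails in $\bT_j(P)$ for all $j\ne k$. For $k=1$ use a proper cluster, and for $k=2$ a point outside $U$. The first conjunct of $\alpha_3$ fails for $j=1,4$ at a final point outside $U$. The second fails for $j=2$ if $q$ is false at just one point, taken in the lower cluster. To refute $\alpha_4$, make $s$ true only in the lowest cluster; then let $p$ have a gap everywhere if $j=1$, and let $q$ split the final cluster if $j=2,3$.
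\end{proof}

By the J\'onsson--Tarski representation we may regard any TBA as an algebra of subsets, called \emph{admissible}, of a quasi-ordered set $W$. Here $\Diamond Y$ is the set of points that see a point of $Y$, that is, lie below one. A \emph{reduction} of an admissible upset $Y$ to a finite quasi-ordered set $X$ is a surjective p-morphism $f\colon Y\to X$ with admissible fibres. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\bT=Tw(\bB,\nabla,B)$ be a model of $M$, let $V\in\nabla$, and let $f\colon Y\to X$ be a reduction with $f(Y\cap V)\subseteq U$. Then $\bT(X,U)\models M$.
\end{itemize}
Indeed, $f^{-1}$ embeds $\bT(X,U)$ into the restriction $\bT_Y$.

\begin{lemma}\label{l:diag}
Let $M$ be a companion of $\Nf$, and let $R$ be a finite rooted poset. There exist a model $Tw(\bB,\nabla,B)$ of $M$ with $\bB\subseteq2^W$, a reduction $f\colon W\to R$, an upset $V\in\nabla$ and an admissible set $E\subseteq V$ with the following property. Each $w\in V$ sees a point of $E$ and a point of $V\setminus E$, both in the fibre of $f$ containing $w$.
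\end{lemma}

\begin{proof}
Take a variable $p_a$ for each $a\in\Up(R)$. Let $\delta$ be the conjunction of $p_\varnothing\leftrightarrow\bot$, all formulas $p_{a*b}\leftrightarrow(p_a*p_b)$ for $*\in\{\wedge,\vee,\to\}$, and all formulas $p_a\leftrightarrow\sn p_a$. Let $o$ be $R$ without its root. The valuation $p_a\mapsto(a,a)$ refutes $\delta\to p_o$ in $\Up(R)^{\bowtie}$. Hence $\Tb(\delta\to p_o)$ is refuted in a model $Tw(\bB,\nabla,\Delta)$ of $M$ by a valuation $v(p_a)=(x_a,y_a)$. Restricting to $|\Tb\delta|_v$, we may assume that $|\Tb\delta|_v=1$ and $\Box x_o\ne1$.

By \eqref{e:tr}, $h(a):=\Box x_a=\Box y_a$ is a homomorphism $\Up(R)\to\GB$. It is injective, because $o$ is the greatest element below the top and $h(o)\ne1$. Since $x_R=y_R=1$, we have $\Delta=B$.

Represent $\bB$ on $W$. For $w\in W$ the set $\{a\mid w\in h(a)\}$ is a prime filter, so it equals $\{a\mid f(w)\in a\}$ for a unique $f(w)\in R$. Thus $h=f^{-1}$. The map $f$ is onto because $h$ is injective. It satisfies $\Diamond f^{-1}(t)=f^{-1}(\dn t)$ because $h$ preserves the implication $\up t\to(\up t\setminus\{t\})=R\setminus\dn t$. So $f$ is a reduction. Write $a(t)=R\setminus\dn t$ and put
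\[
V=\bigcap_a\Box(x_a\cup y_a),\qquad E=\bigcup_{t\in R}\big((V\cap f^{-1}(t))\setminus x_{a(t)}\big).
\]
Let $w\in V$, $t=f(w)$ and $a=a(t)$. Since $w\notin h(a)$, it sees some $w'\notin x_a$ and some $w''\notin y_a$. Both points lie in $V\setminus h(a)$, so $f(w')=f(w'')=t$. Now $w'\in E$, while $w''\in x_a$ and hence $w''\notin E$.
\end{proof}

\begin{theorem}\label{t:four}
Every modal companion of $\Nf$ is contained in one of $M_1,\dots,M_4$. Thus $\Nf$ has exactly four maximal modal companions.
\end{theorem}

\begin{proof}
Let $M$ be a companion contained in none of $M_1,M_2,M_3$. Choose finite rooted posets $Q_k$ with $\bT_k(Q_k)\not\models M$ for $k=1,2,3$. We show that $\bT_4(P)\models M$ for every $P$.

For finite rooted posets $Q,Q'$ let $Q[Q']$ be the result of replacing each maximal point of $Q$ by a copy of $Q'$. Collapsing these copies is a p-morphism $Q[Q']\to Q$. Let $H$ consist of a new root placed below disjoint copies of $Q_1$ and $Q_3[Q_2]$. Apply Lemma~\ref{l:diag} to $R=P[H]$. Note that if $Y\subseteq f^{-1}(\up t)$ is an admissible upset meeting $f^{-1}(t)$, then $f$ reduces $Y$ to $\up t$.

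\smallskip
(a) \emph{If $\up t\cong Q_1$, then $f^{-1}(t)\subseteq\Diamond V$.} Otherwise $f$ reduces $f^{-1}(\up t)\setminus\Diamond V$ to $Q_1$. This set is disjoint from $V$, so $(*)$ gives $\bT_1(Q_1)\models M$.

\smallskip
(b) \emph{If $\up t\cong Q_2$, then $f^{-1}(t)\cap V=\varnothing$.} Otherwise $f$ reduces $f^{-1}(\up t)\cap V$ to $Q_2$. Splitting every fibre by $E$ yields a reduction to $Q_2^{(2)}$, so $(*)$ gives $\bT_2(Q_2)\models M$.

\smallskip
(c) \emph{If $\up t\cong Q_3[Q_2]$, then $f^{-1}(t)\cap\Box\Diamond V=\varnothing$.} Otherwise $f$, followed by the collapse, reduces $f^{-1}(\up t)\cap\Box\Diamond V$ to $Q_3$. A fibre over a maximal point is an upset contained in $\Diamond V$. So each of its points sees both $E$ and the complement of $E$ inside this fibre. Splitting these fibres by $E$ yields a reduction to $Q_3^{(3)}$. A point of any other fibre sees a point that $f$ sends to the root of a copy of $Q_2$. By (b), and since $V$ is an upset, it lies outside $V$. So $(*)$ gives $\bT_3(Q_3)\models M$.

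\smallskip
Now partition $W$ into the admissible sets
\[
W'=W\setminus\Diamond V,\qquad W''=\Box\Diamond V,\qquad W^*=W\setminus(W'\cup W'').
\]
Here $W'$ and $W''$ are upsets, and $V\subseteq W''$. A point lies in $W^*$ exactly when it sees both $W'$ and $W''$. By (a) and (c), every point that $f$ sends to the root of a copy of $H$ sees both $V$ and $W'$, so it lies in $W^*$.

Let $f'\colon W\to P$ be $f$ followed by the collapse. We modify $f'$ on the fibre over each maximal point $m$; this fibre is an upset. Send its part in $W^*$ to $m$, and its part in $W'$ to the new point $m'$. Send its part in $W''$ to the new cluster above $m$, using $E$ and its complement for the two points of the cluster. The new map is order-preserving and has admissible fibres.

Each point sent to $m$ sees points sent to $m'$ and points sent to the cluster. Each point sent to the cluster sees $V$, and hence sees preimages of both points of the cluster. The preimage of $m$ is nonempty, because it contains the $f$-preimage of the root of the corresponding copy of $H$. For the same reason it is seen by each point sent strictly below $m$. So we have a reduction of $W$ to $P^{(4)}$.

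All points not sent to the clusters see $W'$, so they lie outside $V$. By $(*)$, $\bT_4(P)\models M$. Hence $M\subseteq M_4$, and Lemma~\ref{l:four} completes the proof.
\end{proof}

For $\Nt$ let $\bT^-(X,U)$ be the subalgebra of $\bT(X,U)$ consisting of the disjoint pairs. Let $M_1^-$, $M_3^-$ and $M_4^-$ be the logics of the classes of all algebras $\bT^-(P,\varnothing)$, $\bT^-(P^{(3)},P^{(3)})$ and $\bT^-(P^{(4)},U)$ respectively. In the last case $U$ is, as before, the union of the two-element clusters.

\begin{theorem}\label{t:three}
The maximal modal companions of $\Nt$ are exactly $M_1^-$, $M_3^-$ and $M_4^-$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:O} the three logics contain $\taub\Nt$. If $\varphi\notin\Nt$, then $\bigwedge_i\neg(x_i\wedge y_i)\to\widehat\varphi\notin\Int$. So $\varphi$ is refuted on pairs of disjoint upsets of some finite rooted poset $P$. The construction in Lemma~\ref{l:four} turns such a pair into a disjoint pair $(x,y)$ with the required interiors. For $M_3^-$ we must also distribute the non-final points outside $x\cup y$. Add such a point to $x$ if it sees a final point outside $x$, and to $y$ otherwise. In the second case it sees a final point outside $y$, so the interiors do not change. Thus the three logics are companions. They contain $\alpha_1$, $\alpha_2$ and $\alpha_4$ respectively, and each of these formulas fails in the other two, as in Lemma~\ref{l:four}.

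Let $M$ be any companion of $\Nt$. The statement $(*)$ holds for $\bT^-(X,U)$ with no assumption on the ideal of $\bT$. In the proof of Lemma~\ref{l:diag}, replace the conjuncts $p_a\leftrightarrow\sn p_a$ by $\neg r\wedge\neg\sn r$. The valuation $p_a\mapsto(a,\varnothing)$, $r\mapsto(\varnothing,\varnothing)$ shows that $\delta\to p_o\notin\Nt$. We obtain a model of $M$, a reduction $f\colon W\to R$, and a pair $(x,y)$ in the model with $\Box x=\Box y=\varnothing$. Put $V=\Box(x\cup y)$ and $E=V\setminus x$. Each point of $V$ sees both $E$ and $V\setminus E$, though perhaps not in its own fibre.

Now repeat the proof of Theorem~\ref{t:four} with $Q_3$ in place of $Q_3[Q_2]$, omitting (b). The stronger property of $E$ was needed only in (b). In turn, (b) served only to verify the condition $f(Y\cap V)\subseteq U$ in (c), and this condition is now vacuous. So $M$ is contained in one of the three logics.
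\end{proof}

Two questions suggested by these results remain open.
\begin{enumerate}[1.]
\item Which cardinals occur as the number of maximal modal companions of an $\Nf$-extension?
\item Is $\sigb L$ finitely axiomatizable whenever $L$ is finitely axiomatizable and has a modal companion?
\end{enumerate}

\end{document}
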